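\documentclass[a4paper,11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\def\Set{\mathbf{Set}}
\def\Pos{\mathbf{Pos}}
\def\IPos{\mathbf{IPos}}
\def\cSet{\mathbf{cSet}}
\def\cPos{\mathbf{cPos}}
\def\cIPos{\mathbf{cIPos}}
\def\ecSet{\mathbf{ecSet}}
\def\ecPos{\mathbf{ecPos}}
\def\ecIPos{\mathbf{ecIPos}}
\def\lecSet{\mathbf{lecSet}}
\def\lecPos{\mathbf{lecPos}}
\def\lecIPos{\mathbf{lecIPos}}
\def\dCosp{\mathbf{dCosp}}
\def\dICosp{\mathbf{dICosp}}
\def\yoneda{\mathsf{Y}}
\def\intord{\dashrightarrow}
\def\zero{\mathbf{0}}
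\def\one{\mathbf{1}}
\newcommand*\tro[1]{\mathbf{TrO}({#1})}
\newcommand*\psh[1]{\mathbf{PSh}({#1})}
\newcommand*\forto{\xrightarrow{+}}
\newcommand*\backfrom{\xleftarrow{-}}

\begin{document}
\title{Track objects as colimits of zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Struth and Ziemia\'nski have shown that the track objects of cubical presheaf automata form a bicategory biequivalent to one of cospans of interval posets. We give a short self-contained proof of their theorem. It represents maps of concurrent posets by relation-preserving functions in the opposite direction, so that gluing becomes a limit of sets with the componentwise order.
\end{abstract}

\noindent\textbf{MSC 2020:} Primary 68Q85, 18B20; Secondary 18B10, 06A06.\\
\noindent\textbf{Keywords:} Higher-dimensional automaton, presheaf automaton, track object, interval order, cospan.

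\section{Introduction}

An execution of a higher-dimensional automaton (HDA) passes through a sequence of cubes, entering each by a lower face and leaving it by an upper face. Its shape can be recorded in two ways. Gluing the cubes gives a presheaf, called a track object. Noting which events terminate before which others start gives an interval order with interfaces. For ordinary HDA, Fahrenberg, Johansen, Struth and Ziemia\'nski related these two descriptions and based a language theory on them~\cite{FJSZ-Lang,FJSZ-Kleene}.

Struth and Ziemia\'nski have recently extended this correspondence to a family of base categories that covers ordinary, symmetric and mixed HDA. Their main theorem \cite[Theorem 8.5]{SZ} says that, for each sieve $\cV$ of labelled sets with event relations, track objects over $\cV$ and directed cospans of interval $\cV$-posets form biequivalent bicategories. Their proof first builds pushouts and pullbacks of concurrent sets, and then pushouts of concurrent posets by a case analysis of an explicit gluing formula. It develops a theory of directed cocompletions, adds event relations, labels and sieves by three comma category constructions, and uses two inductive decompositions of posets.

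The purpose of this article is to prove the same theorem, for the same pseudofunctors, from a single construction. We adjoin to each poset two constants, $\zero$ for ``not started'' and $\one$ for ``terminated''. A map of concurrent posets then becomes an ordinary function in the opposite direction that preserves a transitive relation. A sequence of composable cospans is a zigzag, and we take the limit in $\Set$ of the reversed zigzag. Apart from the two constants, its elements are sequences
\[
  (\zero,\dots,\zero,\,p,\dots,p,\,\one,\dots,\one),
\]
one for each event $p$. Ordered componentwise, they form the glued poset, which inherits transitivity and its universal property from the limit. For a zigzag of cubes, the blocks $p,\dots,p$ are an interval representation. Finally, each cell of the glued poset comes from a nonempty interval of terms of the zigzag, so that gluing posets agrees with gluing presheaves. Labels and event relations are carried along, and the argument is the same for all sieves. Cocompletions, comma categories and inductions on posets are not needed. Accordingly, we do not reprove the results of \cite{SZ} about cocompletions of general directed categories.

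Several ingredients have precedents. Describing maps of cubes by functions $I\to J\sqcup\{0,1\}$ is standard; see Bezem, Coquand and Huber~\cite{BCH}. For a one-element poset, our transitive relation is the one used to define track objects in \cite{FJSZ-Lang} and \cite[Section 8]{FJSZ-Kleene}. The poset maps themselves appear, for ordinary HDA, in work of Zouari, Ziemia\'nski and Fahrenberg~\cite{ZZF}. That binary gluing yields a pushout of presheaves is shown in \cite[Lemma 65]{FJSZ-Lang} and \cite[Proposition 4.13]{SZ}; we replace these arguments by the Helly property of intervals. Decomposing an interval order along its maximal antichains is classical~\cite{Fishburn,JK} and is used for HDA in \cite{FJSZ-Lang,ZZF,ABCFZ}. The formal step from preservation of colimits to full faithfulness is as in \cite[Proposition 5.5]{SZ}. Our contribution is the description of gluing as a limit and the resulting treatment of a whole zigzag at once. None of the results just listed is assumed.

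Section~\ref{s:preliminaries} contains the definitions. In Section~\ref{s:dual} we introduce dual maps, and in Section~\ref{s:zigzags} we use them to compute colimits of zigzags. In Section~\ref{s:interval} we specialise to zigzags of cubes and obtain the biequivalences (Theorem~\ref{t:main}). Section~\ref{s:HDA} translates the result into the usual vocabulary of HDA.

\section{Preliminaries}
\label{s:preliminaries}

The notions in this section are those of \cite{SZ}; for bicategories see \cite{JY}. We fix an alphabet $\Sigma$.

\paragraph{Concurrent posets.}
A \emph{lec-poset} is a finite set $P$ with a strict partial order $<$ (\emph{precedence}), a \emph{labelling} $P\to\Sigma$ and an \emph{event relation} $\intord$ that relates only parallel elements. Here two elements are \emph{parallel} if they are distinct and incomparable. A \emph{lec-set} is a lec-poset whose precedence is empty.

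A \emph{c-map} $f\colon Q\to P$ consists of an injection $f$ and an \emph{activity map} $\varepsilon_f\colon P\to\{\zero,\ast,\one\}$ with $\varepsilon_f^{-1}(\ast)=f(Q)$. To compose c-maps, compose the injections and let $\varepsilon_{fg}$ be $\varepsilon_g\circ f^{-1}$ on the image of $f$ and $\varepsilon_f$ elsewhere. A c-map is a \emph{lec-poset map} if
\begin{itemize}
\item[(M1)] $f(q)<f(q')$ implies $q<q'$,
\item[(M2)] $p<p'$ implies $\varepsilon_f(p)\le\varepsilon_f(p')$ in the order $\one<\ast<\zero$,
\item[(M3)] $f$ preserves labels, and $q\intord q'\iff f(q)\intord f(q')$ for all parallel $q,q'\in Q$.
\end{itemize}
This defines the category $\lecPos$ and its full subcategory $\lecSet$. Omitting labellings gives $\ecPos$ and $\ecSet$; omitting event relations as well gives $\cPos$ and $\cSet$.

An \emph{embedding} is a lec-poset map that also preserves precedence, and hence identifies its domain with an induced substructure of its codomain. It is a \emph{formorphism}, written $\forto$, if all elements outside its image have activity $\zero$, and a \emph{backmorphism}, written $\xrightarrow{-}$, if they all have activity $\one$. Maps of either kind are determined by their injections.

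\paragraph{Sieves.}
A full subcategory $\cV\subseteq\lecSet$ is a \emph{sieve} if it contains every lec-set that has a map to one of its objects. A lec-poset $P$ is a \emph{$\cV$-poset} if every lec-set that has a map to $P$ lies in $\cV$. The $\cV$-posets form a full subcategory $\cV\Pos$ of $\lecPos$ containing $\cV$. The \emph{restricted Yoneda functor}
\[
  \yoneda\colon\cV\Pos\to\psh\cV,\qquad (\yoneda P)[W]=\lecPos(W,P),
\]
extends the Yoneda embedding of $\cV$ into its category of presheaves.

\paragraph{Interval posets.}
For maximal antichains $A$ and $B$ of a poset, put $A\preceq B$ if no element of $B$ precedes an element of $A$. Equivalently, each $p\in A$ satisfies $p\le q$ for some $q\in B$, so $\preceq$ is a partial order. The poset is \emph{interval} if $\preceq$ is total. We write $\cIPos$, $\ecIPos$, $\lecIPos$ and $\cV\IPos$ for the full subcategories of interval posets.

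\paragraph{Cospans.}
A \emph{d-cospan} is a diagram $U\forto P\backfrom V$. A \emph{d-pushout} is a pushout of a span $P\backfrom R\forto Q$ whose cocone $P\to S\gets Q$ is a d-cospan. Let $\cP$ be a full subcategory of $\lecPos$ that contains $\cV$ and has such d-pushouts whenever $R$ is in $\cV$. The bicategory $\dCosp(\cP,\cV)$ has the objects of $\cV$ as objects, d-cospans in $\cP$ as 1-cells, and maps of apexes commuting with the legs as 2-cells. Its 1-cells compose by d-pushout. We show below that the required d-pushouts exist in $\cV\Pos$ and $\cV\IPos$.

A d-cospan is \emph{elementary} if all three of its terms lie in $\cV$; identities are examples. The locally full sub-bicategory $\dICosp(\cV\Pos,\cV)$ of $\dCosp(\cV\Pos,\cV)$ consists of the d-cospans isomorphic to finite composites of elementary ones.

\paragraph{Track objects.}
Cospans of presheaves $\yoneda U\to X\gets\yoneda V$, for $U$ and $V$ in $\cV$, likewise form a bicategory with the objects of $\cV$. An \emph{elementary track object} is the image under $\yoneda$ of an elementary d-cospan. The locally full sub-bicategory $\tro\cV$ of \emph{track objects} consists of the cospans isomorphic to finite composites of elementary track objects. All these bicategories are defined in the same way over $\cSet$ and $\ecSet$.

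A pseudofunctor that is the identity on objects is a \emph{biequivalence} if it is an equivalence on each hom category.

\section{Dual maps}
\label{s:dual}

In this section we merge the two components of a c-map into one function, and conditions (M1) and (M2) into one condition.

\begin{definition}
For a finite set $P$, let $\bar P=P\sqcup\{\zero,\one\}$. If $P$ is a poset, define a relation $\lhd$ on $\bar P$ by
\[
  z\lhd z'\iff z=\one\ \text{ or }\ z'=\zero\ \text{ or }\ (z,z'\in P\text{ and }z<z').
\]
The \emph{dual} of a c-map $f\colon Q\to P$ is the function $\bar f\colon\bar P\to\bar Q$ that fixes $\zero$ and $\one$, sends $f(q)$ to $q$, and sends each $p\in P\setminus f(Q)$ to $\varepsilon_f(p)$.
\end{definition}

Note that $\zero\lhd\zero$ and $\one\lhd\one$, while $\lhd$ is irreflexive on $P$.

\begin{lemma}
\label{l:dual}
Let $P$ and $Q$ be lec-posets.
\begin{enumerate}
\item The relation $\lhd$ on $\bar P$ is transitive.
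\item Taking duals is a bijection from the c-maps $Q\to P$ to the functions $\bar P\to\bar Q$ that fix $\zero$ and $\one$ and take each value in $Q$ exactly once. It satisfies $\overline{fg}=\bar g\bar f$.
\item A c-map $f\colon Q\to P$ satisfies \textup{(M1)} and \textup{(M2)} if and only if $\bar f$ preserves $\lhd$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $z\lhd z'\lhd z''$. If $z=\one$ or $z''=\zero$, we are done. Otherwise $z'$ is neither $\one$ nor $\zero$, and $z<z'<z''$ in $P$. Item (2) restates the definitions of c-maps and of their composition. For (3), pairs $\one\lhd z$ and $z\lhd\zero$ are always preserved. For $p<p'$ in $P$, condition (M2) says that $\bar f(p)=\one$, or $\bar f(p')=\zero$, or both values lie in $Q$. In the last case (M1) adds that $\bar f(p)<\bar f(p')$. Together they say that $\bar f(p)\lhd\bar f(p')$.
\end{proof}

\section{Directed zigzags}
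\label{s:zigzags}

We now construct the colimit of a sequence of composable d-cospans and show that the restricted Yoneda functor preserves it.

\begin{definition}
A \emph{d-zigzag} is a diagram of lec-posets
\[
  P_0\forto P_1\backfrom P_2\forto\cdots\forto P_{m-1}\backfrom P_m,\qquad m\ge2\text{ even}.
\]
It is \emph{normal} if its injections are inclusions and, for each $p$ in $P=\bigcup_iP_i$, the indices $i$ with $p\in P_i$ form an interval $[b(p),e(p)]$.
\end{definition}

Any d-zigzag becomes normal if we rename its elements from left to right, choosing fresh names outside the image of each formorphism. For the rest of the section we therefore fix a normal d-zigzag with union $P$. Let $\pi_i\colon\bar P\to\bar P_i$ fix $\zero$ and $\one$, and for $p\in P$ put
\[
  \pi_i(p)=
  \begin{cases}
    \zero & \text{if } i<b(p),\\
    p & \text{if } b(p)\le i\le e(p),\\
    \one & \text{if } e(p)<i.
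  \end{cases}
\]

\begin{lemma}
\label{l:limit}
The functions $\pi_i$ form a limit cone in $\Set$ over the dual diagram $\bar P_0\gets\bar P_1\to\cdots\to\bar P_m$.
\end{lemma}
\begin{proof}
A sequence $(z_i)\in\prod_i\bar P_i$ is compatible with the dual maps precisely when each pair $(z_i,z_{i+1})$ of distinct neighbours is $(\zero,p)$ with $p\in P_{i+1}\setminus P_i$ or $(p,\one)$ with $p\in P_i\setminus P_{i+1}$. Such a sequence is constantly $\zero$, constantly $\one$, or equal to $(\pi_i(p))_i$ for a unique $p\in P$, and all of these are compatible.
\end{proof}

We order $P$ componentwise:
\begin{equation}
\label{e:order}
  p<q\iff \pi_i(p)\lhd\pi_i(q)\text{ for all }i.
\end{equation}
This relation is transitive by Lemma~\ref{l:dual}(1), and taking $i=b(p)$ shows that it is irreflexive. The associated relation $\lhd$ is componentwise on all of $\bar P$, because in $\bar P$ and in each $\bar P_i$ the relations $\one\lhd z$ and $z\lhd\zero$ always hold, $z\lhd\one$ holds only for $z=\one$, and $\zero\lhd z$ only for $z=\zero$. Figure~\ref{f:example} gives an example.

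\begin{figure}[t]
\[
\begin{array}{c|ccccccc}
  P_i & \emptyset & \{p,q\} & \{q\} & \{q,r\} & \{r\} & \{r,s\} & \emptyset\\ \hline
  \pi_i(p) & \zero & p & \one & \one & \one & \one & \one\\
  \pi_i(q) & \zero & q & q & q & \one & \one & \one\\
  \pi_i(r) & \zero & \zero & \zero & r & r & r & \one\\
  \pi_i(s) & \zero & \zero & \zero & \zero & \zero & s & \one
\end{array}
\]
\caption{A d-zigzag of lec-sets and the non-constant elements of the limit of its dual. Comparing rows componentwise gives the precedences $p<r$, $p<s$ and $q<s$.}
\label{f:example}
\end{figure}

\begin{lemma}
\label{l:order}
Let $p,q\in P$.
\begin{enumerate}
\item If $e(p)<b(q)$, then $p<q$. Hence any two parallel elements of $P$ lie in a common $P_i$.
\item If $p,q\in P_k$, then $p<q$ in $P$ if and only if $p<q$ in $P_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), each $i$ satisfies $\pi_i(p)=\one$ or $\pi_i(q)=\zero$. In (2), one implication is the case $i=k$ of \eqref{e:order}. For the other, we show that $\pi_i(p)\lhd\pi_i(q)$ passes from $i$ to any neighbour $j$ further from $k$. If the arrow between them is $P_j\to P_i$, apply its dual, which preserves $\lhd$. If it is $P_i\to P_j$, then normality gives $p\in P_i\iff p\in P_j$, so $\pi_j(p)=\pi_i(p)$. Likewise $\pi_j(q)=\pi_i(q)$, and the claim follows because this arrow is an embedding.
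\end{proof}

The terms that contain given elements $p$ and $q$ are consecutive and linked by embeddings. So the labellings and event relations of the $P_i$ agree on overlaps, and we equip $P$ with their unions. By Lemma~\ref{l:order}(2), this makes $P$ a lec-poset with each $P_i$ as an induced substructure. By Lemma~\ref{l:dual}, the cone $(\pi_i)$ is then dual to a cocone of embeddings $\iota_i\colon P_i\to P$. As $e(p)\ge1$ and $b(p)\le m-1$ for all $p$, the maps $\iota_0,\iota_1$ are formorphisms and $\iota_{m-1},\iota_m$ are backmorphisms.

\begin{proposition}
\label{p:colimit}
The cocone $(\iota_i\colon P_i\to P)$ is a colimit in $\lecPos$.
\end{proposition}
\begin{proof}
Let $(f_i\colon P_i\to M)$ be a cocone. By Lemma~\ref{l:limit}, there is a unique function $\varphi\colon\bar M\to\bar P$ with $\pi_i\varphi=\bar f_i$ for all $i$. It fixes $\zero$ and $\one$ and preserves $\lhd$ because its components do. For $p\in P_i$ we have $\pi_i^{-1}(p)=\{p\}$, and thus $\varphi^{-1}(p)=\{f_i(p)\}$. By Lemma~\ref{l:dual}, $\varphi$ is the dual of a c-map $f\colon P\to M$ satisfying (M1) and (M2), and $f$ is the only c-map with $f\iota_i=f_i$ for all $i$. It inherits (M3) from the $f_i$, since every element and every parallel pair of $P$ lies in some $P_i$.
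\end{proof}

\begin{proposition}
\label{p:cells}
For every lec-set $W$, the functor $\lecPos(W,-)$ preserves this colimit.
\end{proposition}
\begin{proof}
Let $x\colon W\to P$ be a map. Since $\pi_i$ is the identity on $\bar P_i\subseteq\bar P$, a factorisation $\bar x=\bar y\pi_i$ forces $\bar y$ to be the restriction of $\bar x$ to $\bar P_i$. This restriction solves the equation precisely when $\bar x(q)=\zero$ whenever $i<b(q)$, and $\bar x(p)=\one$ whenever $e(p)<i$. In that case $x(W)$ lies in the induced substructure $P_i$, so the restriction is the dual of a lec-poset map. Hence $x$ factors through $\iota_i$, necessarily uniquely, if and only if
\[
  \max\{b(q)\mid q\in P,\ \bar x(q)\ne\zero\}\ \le\ i\ \le\ \min\{e(p)\mid p\in P,\ \bar x(p)\ne\one\},
\]
where $\max\emptyset=0$ and $\min\emptyset=m$.

This interval is nonempty. Otherwise $e(p)<b(q)$ for some $p,q$ with $\bar x(p)\ne\one$ and $\bar x(q)\ne\zero$. Then $p<q$ by Lemma~\ref{l:order}(1) and so $\bar x(p)\lhd\bar x(q)$, which is impossible as $W$ has empty precedence.

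By uniqueness, the factorisations of $x$ at consecutive indices correspond under the arrow of the zigzag between them. They therefore represent one element of $\operatorname{colim}_i\lecPos(W,P_i)$, which is the unique preimage of $x$.
\end{proof}

\begin{corollary}
\label{c:sieve}
Let $\cV$ be a sieve. Then $\cV\Pos$ is closed under colimits of d-zigzags, and $\yoneda$ preserves them. In particular, $\cV\Pos$ has all d-pushouts and $\yoneda$ sends them to pushouts.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:cells}, a lec-set with a map to $P$ has a map to some $P_i$, so $P$ is a $\cV$-poset if all $P_i$ are. The same proposition gives preservation, as colimits of presheaves are pointwise. Finally, extend a span $P_1\backfrom P_2\forto P_3$ to a d-zigzag by an identity at each end. Its colimit is a pushout of the span, with formorphism $\iota_1$ and backmorphism $\iota_3$.
\end{proof}

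Thus $\dCosp(\cV\Pos,\cV)$ is well-defined. A sequence of composable d-cospans is a d-zigzag, and its iterated pushout has the universal property of the colimit. Up to isomorphism, the composite of the sequence is therefore $P_0\xrightarrow{\iota_0}P\xleftarrow{\iota_m}P_m$.

\section{Interval cospans}
\label{s:interval}

In this section we identify the composites of elementary d-cospans and deduce the main theorem. If all terms of a normal d-zigzag are lec-sets, then Lemma~\ref{l:order} shows that the precedence of its colimit is given by
\begin{equation}
\label{e:interval}
  p<q\iff e(p)<b(q).
\end{equation}

\begin{proposition}
\label{p:interval}
A d-cospan $U\forto P\backfrom V$ in $\dCosp(\cV\Pos,\cV)$ is isomorphic to a composite of elementary d-cospans if and only if $P$ is interval.
\end{proposition}
\begin{proof}
The apex of such a composite satisfies \eqref{e:interval}. If maximal antichains $A$ and $B$ were $\preceq$-incomparable, there would be $p,p'\in A$ and $q,q'\in B$ with $q<p$ and $p'<q'$. This gives the contradiction
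\[
  e(q)<b(p)\le e(p')<b(q')\le e(q).
\]

Conversely, let $A_1\preceq\dots\preceq A_n$ list the maximal antichains of $P$. Then $A_1$ is the set of minimal and $A_n$ the set of maximal elements. Identify $U$ and $V$ with their images. By (M1) and (M2), $U\subseteq A_1$ and $V\subseteq A_n$. Inclusions of induced substructures thus give a d-zigzag of lec-sets
\[
  U\forto A_1\backfrom A_1\cap A_2\forto A_2\backfrom\cdots\forto A_n\backfrom V,
\]
whose union is the set $P$. It is normal: if $p\in A_k\cap A_l$ and $k<j<l$, then $p$ is neither above nor below an element of $A_j$, so $p\in A_j$ by maximality.

Let $<'$ be the precedence of its colimit. By \eqref{e:interval}, two distinct elements are $<'$-comparable if and only if they share no $A_k$, that is, if and only if they are $<$-comparable. Moreover, $p<'q$ gives $p\in A_k$ and $q\in A_l$ with $k<l$, which excludes $q<p$. So the two precedences coincide. The labellings and event relations coincide too, because they do on each $A_k$. The colimit is therefore $P$, and $\iota_0$ and $\iota_m$ are the given legs, having the same injections. All terms of the zigzag map to the $\cV$-poset $P$ and hence lie in $\cV$.
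\end{proof}

We can now prove the theorem of Struth and Ziemia\'nski \cite[Theorem 8.5]{SZ}.

\begin{theorem}
\label{t:main}
Let $\cV\subseteq\lecSet$ be a sieve. In each line below, the two bicategories of d-cospans are well-defined and equal, and the restricted Yoneda functor induces a biequivalence:
\begin{enumerate}
\item $\dCosp(\cIPos,\cSet)=\dICosp(\cPos,\cSet)\xrightarrow{\simeq}\tro\cSet$,
\item $\dCosp(\ecIPos,\ecSet)=\dICosp(\ecPos,\ecSet)\xrightarrow{\simeq}\tro\ecSet$,
\item $\dCosp(\lecIPos,\lecSet)=\dICosp(\lecPos,\lecSet)\xrightarrow{\simeq}\tro\lecSet$,
\item $\dCosp(\cV\IPos,\cV)=\dICosp(\cV\Pos,\cV)\xrightarrow{\simeq}\tro\cV$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (4). By Proposition~\ref{p:interval}, the 1-cells of $\dICosp(\cV\Pos,\cV)$ are the d-cospans with interval apex. These are therefore closed under composition. Taking the outer feet to be $\emptyset$, which lies in every nonempty sieve, shows that $\cV\IPos$ is closed under d-pushouts over objects of $\cV$. So $\dCosp(\cV\IPos,\cV)$ is well-defined and the equality holds.

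By Corollary~\ref{c:sieve}, the comparison maps $\yoneda P\sqcup_{\yoneda V}\yoneda Q\to\yoneda(P\sqcup_VQ)$ for d-pushouts are invertible. They make $\yoneda$ a pseudofunctor on cospans that is the identity on objects; the coherence laws hold because a map out of an iterated pushout is determined by its restrictions to the factors. The images of elementary d-cospans are by definition the elementary track objects. Since composition is preserved up to isomorphism, $\dICosp(\cV\Pos,\cV)$ is mapped into $\tro\cV$, and every track object is isomorphic to an image.

It remains to check full faithfulness on hom categories. The apex $P$ of a 1-cell of $\dICosp(\cV\Pos,\cV)$ is the colimit of a d-zigzag $(P_i)$ in $\cV$. For every $\cV$-poset $M$, this fact, the Yoneda lemma and Corollary~\ref{c:sieve} give
\[
  \lecPos(P,M)\cong\lim_i\lecPos(P_i,M)\cong\lim_i\psh\cV(\yoneda P_i,\yoneda M)\cong\psh\cV(\yoneda P,\yoneda M).
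\]
The composite bijection is $f\mapsto\yoneda f$. By the Yoneda lemma again, $f$ commutes with the legs of two cospans if and only if $\yoneda f$ does. This proves (4).

The other lines are special cases. Taking $\cV=\lecSet$ gives (3), and (2) if $\Sigma$ has one letter. For (1), let $\Sigma$ have one letter and let $\cV$ consist of the lec-sets with empty event relation. By (M3), this is a sieve and every lec-poset with empty event relation is a $\cV$-poset. Conversely, suppose $p\intord q$ in $P$. The inclusion of the lec-set $\{p,q\}$ becomes a lec-poset map if we give activity $\one$ to the elements preceding $p$ or $q$, and $\zero$ to all others outside $\{p,q\}$. So $P$ is not a $\cV$-poset. Hence $\cV=\cSet$ and $\cV\Pos=\cPos$.
\end{proof}

\section{Higher-dimensional automata}
\label{s:HDA}

The proof needed no explicit description of composition or of 2-cells. We close by reading off the familiar ones, as listed in \cite[Section 9]{SZ}.

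\paragraph{Gluing.}
For a normal d-zigzag $U\forto P\backfrom V\forto Q\backfrom W$, Lemma~\ref{l:order} shows that the precedence on $P\cup Q$ is
\[
  {<_P}\ \cup\ {<_Q}\ \cup\ \big((P\setminus V)\times(Q\setminus V)\big).
\]
The gluing composition of \cite{FJSZ-Lang,SZ} is thus the fibre product $\bar P\times_{\bar V}\bar Q$ with its two constants removed.

\paragraph{Subsumption.}
Let $f\colon Q\to P$ be a 2-cell between d-cospans. An element of $P\setminus f(Q)$ would have activity $\zero$ because $f$ commutes with the left legs, and activity $\one$ because it commutes with the right legs. So the 2-cells are the bijections that satisfy (M1) and (M3) and respect the interfaces, that is, the subsumptions.

\paragraph{Base categories.}
Ordinary HDA correspond to the sieve of lec-sets whose event relation is a strict total order, and symmetric HDA to the sieve of those whose event relation is empty. In these cases, as for the mixed, ordered and non-self-concurrent HDA of \cite{SZ}, Theorem~\ref{t:main} identifies track objects with interval $\cV$-posets with interfaces, their concatenation with gluing, and their morphisms with subsumptions.

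\end{document}
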